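\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cv}{\CC_v}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
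\numberwithin{equation}{section}

\title[Optimal Bounds for Attaining Good Reduction]
{Optimal Bounds for Attaining Good Reduction on Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P05 Secondary: 37P20, 14L15}
\keywords{arithmetic dynamics, good reduction, wild ramification,
finite group schemes}

\begin{document}

\begin{abstract}
Let $\phi$ be an endomorphism of $\PP^N$ of degree $d\geq 2$ with
potentially good reduction, over a non-archimedean field of residue
characteristic $p$. We show that the optimal bound for the degree of an
extension over which $\phi$ attains good reduction is the largest order
of a triangular group scheme of automorphisms of such a map in
characteristic $p$. We compute this number for every $N$ when
$p\nmid d$ or $d$ is a power of $p$, and we bound it otherwise.
In particular, if $d$ is a prime power, we obtain the optimal bound in
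every dimension and every residue characteristic.
\end{abstract}

\maketitle

The following notation is used in all sections.
\begin{tabbing}
\hspace{1cm} \= \hspace{2cm} \= \kill
\> $K$: \> a field, with algebraic closure $\Kbar$ \\
\> $|\cdot|$: \> a non-archimedean absolute value on $\Kbar$ \\
\> $\Cv$, $\ints$: \> the completion of $\Kbar$, and its ring of integers \\
\> $p$: \> the residue characteristic, possibly $0$ \\
\> $d$, $N$, $n$: \> integers with $d\geq 2$, $N\geq 1$, and $n=N+1$ \\
\> $q$: \> the largest power of $p$ dividing $d(d-1)$, or $1$ if $p=0$
\end{tabbing}

Let $\phi:\PP^N\to\PP^N$ be a morphism of degree $d$ over $K$. We say that
$\phi$ \emph{attains good reduction} over a field
$K\subseteq L\subseteq\Kbar$ if some $\PGL(n,L)$-conjugate of $\phi$ has
good reduction. If this happens for some $L$, then $\phi$ has
\emph{potentially good reduction}, and we ask how small $[L:K]$ can be.

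For $N=1$, Rumely \cite{Rum} obtained the bound $(d+1)^2$. Benedetto
\cite{Ben} replaced it by the optimal one, which is $q(d-1)$ if $p\mid d$
and $d\geq 3$, is $qd$ if $p\mid d-1$, and is $d+1$ otherwise. For
discretely valued $K$, Faber \cite[Theorem~B]{Fab} showed that the same
bound can be met by a separable weakly totally ramified extension, and he
also treated semistable reduction. These arguments rest on the geometry of
disks, and Faber points out that his main tool is one-dimensional. For
$N\geq 2$, Gotou and Okuyama \cite{GO} study the conjugates of minimal
resultant over $\Cv$. Here we extend Benedetto's theorem, together with its
optimality, to higher dimensions.

\begin{thmA}
Define $B=B(p,d,N)$ by
$$B:=\begin{cases}
(d^n-1)/(d-1) & \text{if } q=1 \text{ and } (p,d)\neq(3,2),\\
q^{\lfloor n/2\rfloor}d^{\lceil n/2\rceil}(d-1)^{\lfloor n/2\rfloor-1}
 & \text{if } p\mid d-1,\\
q^{n(n-1)/2}(d-1)^{n-1} & \text{if } p\mid d \text{ and } d\geq 3,\\
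2^{n(n-1)/2}(3/2)^{\lfloor n/2\rfloor} & \text{if } (p,d)=(2,2).
\end{cases}$$
For $(p,d)=(3,2)$, let $B$ be $12^{n/3}$, $15\cdot 12^{(n-4)/3}$, or
$3\cdot 12^{(n-2)/3}$, according as $n\equiv 0$, $1$, or $2 \pmod 3$.
Then every morphism $\phi:\PP^N\to\PP^N$ of degree $d$ over $K$ with
potentially good reduction attains good reduction over a separable
extension $L/K$ with $[L:K]\leq B$.
\end{thmA}

For $N=1$, this is Benedetto's bound. The first line is easy when $p=0$;
the difficulty lies in finding the exact contribution of wild ramification.

\begin{thmB}
Suppose that $p\nmid d$ (this includes $p=0$), or that $d$ is a power of
$p$, or that $N=1$. Then $B(p,d,N)$ cannot be replaced by a smaller number
in Theorem~A, even if $K$ is required to have characteristic $0$, or to
have characteristic $p$.
\end{thmB}

Thus, when $d$ is a prime power, Theorem~A is optimal for all $p$ and $N$.
For quadratic maps of $\PP^2$, say, the optimal bound is $12$ if
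$p\in\{2,3\}$, and $7$ otherwise. The value at $p=3$ has no counterpart in
dimension one, where only the primes dividing $d(d-1)$ matter.

Both theorems come from a description of the optimal bound that holds with
no restriction on $(p,d,N)$. Let $\Gamma\subseteq\PGL(n)$ be the group of
upper triangular matrices. Let $\tau=\tau(p,d,N)$ be the largest order of a
finite subgroup scheme of $\Gamma$ that commutes with a degree $d$
endomorphism of $\PP^N$, over some algebraically closed field of
characteristic $p$. We will see in Section~\ref{sec:proofA} that these
orders are bounded.

\begin{thmC}
Theorem~A holds with $\tau$ in place of $B$. Conversely, there exist a
field $K$, of characteristic $0$ or $p$ as desired, and a degree $d$
endomorphism of $\PP^N$ over $K$ with potentially good reduction, which
attains good reduction only over extensions of ramification index at least
$\tau$.
\end{thmC}

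We do not determine $\tau$ when $N\geq 2$, $p\mid d$, and $d$ is not a power
of $p$. Automorphism groups of endomorphisms of $\PP^N$ have been bounded by
Levy \cite{Lev} and by de Faria and Hutz \cite{dFH}. For our problem it is
essential to allow non-reduced group schemes.

Section~\ref{sec:background} recalls what we need about good reduction and
group schemes, and Section~\ref{sec:lemmas} contains the main lemmas.
Theorems~C, A, and~B are proved in Sections~\ref{sec:proofC},
\ref{sec:proofA}, and~\ref{sec:proofB}. Section~\ref{sec:remain} discusses
the remaining case.

\section{Background}
\label{sec:background}

Let $\calH$ be the affine $\ZZ$-scheme of degree $d$ endomorphisms of
$\PP^N$, that is, the complement of the resultant hypersurface in the
projective space of coefficients. A map $\phi\in\calH(\Cv)$ has
\emph{good reduction} if it lies in $\calH(\ints)$. It then has a homogeneous
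lift $F$ with $\|F(x)\|=\|x\|^d$ for the maximum norm on $\Cv^n$. We write
$\phi^g:=g^{-1}\circ\phi\circ g$. The next fact is well known.

\begin{lemma}
\label{lem:coset}
Suppose that $\phi\in\calH(K)$ has potentially good reduction. Then
$X:=\{g\in\Gamma(\Cv):\phi^g\in\calH(\ints)\}$ is a single coset
$g_0\Gamma(\ints)$, and $\phi$ attains good reduction over $L$ if and only if
$X$ meets $\Gamma(L)$.
\end{lemma}

\begin{proof}
Column reduction gives $\PGL(n,L)=\Gamma(L)\PGL(n,\ints\cap L)$, which proves
the second claim. Suppose that $\psi$ and $\psi^g$ have good reduction, with
lifts $F_1$ and $F_2$ as above. Scale the matrix $g$ so that $F_1g=gF_2$. The
bounded function $h(x)=\log(\|gx\|/\|x\|)$ satisfies $h\circ F_2=dh$. Hence
$h=0$, and $g\in\GL(n,\ints)$.
\end{proof}

Let $k$ be an algebraically closed field of characteristic $p$. The
\emph{order} $\#H$ of a finite $k$-group scheme $H$ is $\dim_k k[H]$.
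Identities involving elements of a group scheme refer to points with values
in arbitrary $k$-algebras. If $H$ acts linearly on $V$, then $V^H$ is the
space of fixed vectors, and $H_S$ is the subgroup scheme acting trivially on
a subspace $S$.

Call $H$ \emph{triangular} if it is a subgroup scheme of a group of upper
triangular matrices. Then $H=U\rtimes D$, with $U$ unipotent and $D$
diagonalizable, and every nonzero representation of $H$ contains an
$H$-stable line, on which $U$ acts trivially; see \cite[Chapter~16]{Mil}. If
$S$ is $H$-stable, then $H_S$ is normal. Moreover $H_S=U_S\rtimes D_S$,
because the images of $U$ and $D$ in $\GL(S)$ meet trivially.

\section{Some Lemmas}
\label{sec:lemmas}

Write $b\in\Gamma$ as $b=tu$, where $t$ is diagonal with entries
$t_1,\ldots,t_N,1$, and $u=(u_{ij})$ is unipotent. Then $k[\Gamma]$ has a basis
of monomials $t^\chi u^\alpha$, with $\chi\in\ZZ^N$. Fix $\QQ$-linearly
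independent real numbers $w_{ij}>0$, for $i<j$, such that
$w_{ij}>w_{il}+w_{lj}$ whenever $i<l<j$.

Call $f\in k[\Gamma]$ \emph{homogeneous} if it is an eigenvector for right
translation by the diagonal torus. Among the terms $ct^\chi u^\alpha$ of such
an $f$, the exponent $\alpha$ determines $\chi$. The \emph{leading term} is
the one with $w\cdot\alpha$ largest.

\begin{lemma}
\label{lem:subring}
Let $R$ be a subring of $k[\Gamma]$, not necessarily containing $k$, with the
following properties.
\begin{enumerate}
\item[(a)] If $f\in R$ and $f(bb')=\sum_\mu f_\mu(b)\mu(b')$, where $\mu$ runs
over the monomials, then every $f_\mu$ lies in $R$.
\item[(b)] For each $x\in\{t_i^{\pm1},u_{ij}\}$, some homogeneous element of
$R$ has leading term $cx^e$ with $c\in k^\times$ and $e\geq 1$.
\end{enumerate}
Then $kR=k[f_i^{\pm1},f_{ij}]$ for homogeneous elements $f_i$
$(1\leq i\leq N)$ and $f_{ij}$ $(i<j)$ of $R$ whose leading exponents span a
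subgroup of finite index $\nu$ in $\ZZ^{\dim\Gamma}$. Moreover,
$\Spec kR=H\backslash\Gamma$ for a subgroup scheme $H$ of order $\nu$.
\end{lemma}

\begin{proof}
By (a), $R$ contains the homogeneous components of its elements. Let $f\in R$
be homogeneous with leading term $ct^\chi u^\alpha$, and suppose that
$\binom{\alpha}{\beta}:=\prod\binom{\alpha_{ij}}{\beta_{ij}}$ is nonzero in $k$.
We have $(uu')_{ij}=u_{ij}+u'_{ij}$ up to terms of smaller total weight. Hence
the coefficient of $(u')^\beta$ in $f(bu')$ is a homogeneous element of $R$
with leading term
\begin{equation}
\label{eq:lead}
\tbinom{\alpha}{\beta}\,c\,t^\chi u^{\alpha-\beta}.
\end{equation}
In particular, $ct^\chi\in R$. The exponents $\chi$ that occur form a monoid
$\Lambda$, which by (b) is a subgroup of finite index in $\ZZ^N$. Choose
$f_i=c_it^{\chi_i}\in R$ so that the $\chi_i$ are a basis of $\Lambda$.

Let $e_{ij}\geq 1$ be least such that some homogeneous $f_{ij}\in R$ has
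leading term a constant times $u_{ij}^{e_{ij}}$. For $f$ as above with
$\alpha_{ij}\neq 0$, formula \eqref{eq:lead} and Lucas's theorem show that
$e_{ij}$ is at most the largest power of $p$ dividing $\alpha_{ij}$ (read as
$1$ if $p=0$). Taking $f=f_{ij}$ shows that $e_{ij}$ is itself a power of $p$.
So $e_{ij}\mid\alpha_{ij}$ for every $f$.

The product $g=\prod f_{ij}^{\alpha_{ij}/e_{ij}}$ has leading term
$c'u^\alpha$, with $c'\in R$. Thus $c'f-ct^\chi g\in R$ is either zero or
homogeneous of smaller leading weight. By induction,
$kR=k[f_i^{\pm1},f_{ij}]$.

Comparing leading terms, $k[\Gamma]$ is free over $kR$ on the monomials
$t^\chi u^\alpha$ with $0\leq\alpha_{ij}<e_{ij}$ and $\chi$ in a set of
representatives for $\ZZ^N/\Lambda$. Hence $\pi:\Gamma\to\Spec kR$ is finite
and flat of degree $\nu$. By (a), it is equivariant for right translation.
The fiber $H$ of $\pi$ through $1$ is therefore the stabilizer of $\pi(1)$,
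and $\Spec kR=H\backslash\Gamma$.
\end{proof}

In the rest of this section, $V$ is an $n$-dimensional $k$-vector space, and
$F:V\to V$ is a homogeneous polynomial map of degree $d$ vanishing only at
$0$. \emph{All group actions are linear and commute with $F$.} A subspace $S$
is \emph{invariant} if $F(S)\subseteq S$; we reserve the word \emph{stable}
for groups and linear maps. We will often use the following facts.
\begin{itemize}
\item The fixed space of a group scheme is invariant.
\item A nonzero invariant subspace $S$ contains some $s\neq 0$ with $F(s)=s$.
Indeed, $F(v)=v$ has $d^{\dim S}$ solutions in $S$, and $0$ is a simple one.
\item The derivative $F'_v:V\to V$ satisfies $F'_v(v)=d\cdot F(v)$. So if
$p\nmid d$, a subspace $S$ stable under $F'_v$ for all $v\in S$ is invariant.
\end{itemize}

\begin{lemma}
\label{lem:pencil}
On an invariant subspace $S$, there do not exist independent linear forms
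$y,y'$ and a form $g$ with $y\circ F=gy$ and $y'\circ F=gy'$.
\end{lemma}

\begin{proof}
Otherwise, $g$ and the other $\dim S-2$ coordinates of $F$ would have a common
zero $v\neq 0$, and $F(v)$ would be $0$.
\end{proof}

The next lemma is modeled on the counts of fixed points and preimages outside
a residue class in \cite[Section~3]{Ben}.

\begin{lemma}
\label{lem:orbits}
Let a finite group scheme $G$ act on $V$, and trivially on an invariant
subspace $S$ of dimension $j<n$. Then $d^n-d^j$ is a sum of numbers of the
form $[G:G_{kv}]$ with $v\in V\smallsetminus S$.
\end{lemma}

\begin{proof}
For $c\in k$ and $x\in S$, the $G$-stable scheme $Z=\{F(v)-cv=x\}$ has length
$d^n$, and $Z\cap S$ has length $d^j$. The pairs $(z,c)\in S\times k$ for which
$c$ is an eigenvalue of $F'_z$ on $V/S$ form a set of dimension $j$. So we may
choose $(x,c)$ such that $F'_z-c$ is invertible on $V/S$ for all
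$z\in Z\cap S$. By Nakayama's lemma, $Z=Z\cap S$ near each such $z$. Hence
$Z\smallsetminus S$ has length $d^n-d^j$.

Filter the part of $Z$ supported on an orbit $G/G_{kv}$ by the powers of the
ideal of that orbit. The quotients are equivariant coherent sheaves on the
orbit, so they are locally free of constant rank. The length of this part is
therefore a multiple of $[G:G_{kv}]$.
\end{proof}

For diagonalizable groups we use a variant of Levy's argument for abelian
automorphism groups \cite{Lev}.

\begin{lemma}
\label{lem:torus}
Let a finite diagonalizable group scheme $D$ act faithfully on an invariant
subspace $W\neq 0$, and trivially on a subspace $S$ of codimension $a$. Then
$\#D\leq d^a$, and the inequality is strict if $S=0$.
\end{lemma}

\begin{proof}
The weights of $W$ generate the character group of $D$, and at most $a$ of
them are nonzero. If $\chi$ is a weight, then so is $d\chi$. Let $\Lambda$ be a
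subgroup of characters, and let $\chi\notin\Lambda$ be a weight. If
$\chi,d\chi,d^2\chi,\ldots$ represent exactly $e$ nonzero classes modulo
$\Lambda$, then the order of $\chi$ modulo $\Lambda$ divides $d^e$ or
$d^e-d^i$ for some $i<e$. Adjoining $\chi$ to $\Lambda$ adds at least $e$
weights. Starting from $\Lambda=0$, we obtain $\#D\leq d^a$. If $S=0$, then
either $0$ is a weight, leaving at most $a-1$ others, or the first order
above divides some $d^e-d^i$.
\end{proof}

The next two lemmas control the wild part when $p\nmid d$. In both,
$G=Q\rtimes\mu_m$ is a finite group scheme acting on an invariant subspace
$W$, where $Q$ is unipotent, $S:=W^Q\neq W$, and $\mu_m$ acts trivially on
$S$. Put $T:=(W/S)^Q$. We assume that the weight $1\in\ZZ/m\ZZ$ of $\mu_m$
occurs in $T$, which is automatic if $m=1$.

The rule $u\mapsto u-1$ defines a homomorphism $Q\to\Hom(T,S)$. Let $E$ be the
smallest linear subspace containing its scheme-theoretic image. For $v\in S$,
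the map $F'_v$ commutes with $G$. Hence it acts on $S$ and $T$, and
\begin{equation}
\label{eq:commute}
F'_v\circ\eps=\eps\circ F'_v\qquad\text{for all }\eps\in E.
\end{equation}

\begin{lemma}
\label{lem:plane}
Suppose that $p\nmid d$. Then there are a vector $e\in W$ of weight $1$, a
vector $s\in S$ with $F(s)=s\neq 0$, and a nontrivial homomorphism
$\lambda:Q\to\GG_a$, such that $ue=e+\lambda(u)s$ for all $u\in Q$.
\end{lemma}

\begin{proof}
In the weight $1$ part of $T$, choose a minimal nonzero subspace $T_0$ stable
under all $F'_v$ with $v\in S$. Let $E_0$ be the image of $E$ in $\Hom(T_0,S)$.
It is nonzero because $W^Q=S$. By \eqref{eq:commute} and minimality, every
nonzero $\eps\in E_0$ is injective. For $x\in T_0$ we have
\begin{equation}
\label{eq:euler}
\eps\big(F'_{\eps x}(x)\big)=F'_{\eps x}(\eps x)=d\cdot F(\eps x).
\end{equation}
Thus the coordinates of $F'_{\eps x}(x)\in T_0$ are $\dim T_0$ forms of
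bidegree $(d-1,d)$ with no common zero on $\PP(E_0)\times\PP(T_0)$. Since this
bidegree is ample, the product has dimension less than $\dim T_0$. Hence $E_0$
is a line $k\eps$, and $u-1$ acts on $T_0$ as $\lambda(u)\eps$.

By \eqref{eq:euler}, $\eps T_0$ is invariant, so it contains some
$s=\eps x\neq 0$ fixed by $F$. Let $e$ be a weight vector lifting $x$.
\end{proof}

\begin{lemma}
\label{lem:degrees}
In Lemma~\ref{lem:plane}, put $P=\#\lambda(Q)$, $W_1=W^{\ker\lambda}$, and
$a_1=\dim W_1/S$. Let $\calR$ be the set of integers $0<r<P$ congruent to $0$
or $1$ modulo $q$. Then
\begin{enumerate}
\item[(a)] $a_1\geq\#\calR$;
\item[(b)] $m\leq dr$ for every $r\in\calR$ with $dr\geq P$;
\item[(c)] if $q=1$ and $a_1=p-1$, then $P=p$, and $(W_1/S)^Q$ is the line
spanned by $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Q_1=\lambda(Q)\subseteq\GG_a$ acts on $W_1$. It is the zero scheme
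of a monic additive polynomial $\delta(z)$ of degree $P$. Call a polynomial
$\Psi(z)$ with coefficients in $W_1$ \emph{equivariant} if
$\Psi(z+u)=u\Psi(z)$ for $u\in Q_1$. Its leading coefficient is then fixed by
$Q_1$, so it lies in $S$.

Each $x\in W_1$ determines a unique equivariant $\Psi_x$ of degree less than
$P$ with $\Psi_x(0)=x$, namely the polynomial interpolating $u\mapsto ux$ on
$Q_1$. It is constant exactly when $x\in S$.

For $i\geq 0$, the polynomials
$$(F'_{e+zs})^i(s)\qquad\text{and}\qquad(F'_{e+zs})^i(e+zs)$$
are equivariant. They have degrees $i(d-1)$ and $i(d-1)+1$, because
$(F'_s)^i(s)=d^is\neq 0$. Expand one of them as $\sum\delta^l\Psi_l$, with
$\deg\Psi_l<P$. By uniqueness of the expansion, each $\Psi_l$ is equivariant.
The degree of the last nonzero $\Psi_l$ is the original degree reduced modulo
$P$. Since $q$ is the $p$-part of $d-1$, every $r\in\calR$ is therefore the
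degree of some $\Psi_x$. Polynomials of distinct positive degrees are
independent modulo constants, and (a) follows.

For $\zeta\in\mu_m$ we have $\lambda(\zeta u\zeta^{-1})=\zeta^{-1}\lambda(u)$.
So $\Psi_{\zeta x}(z)$ is the image of $\Psi_x(\zeta z)$ under the action of
$\zeta$. Thus $\mu_m$ preserves the filtration of $W_1$ by degree. Since it
fixes $S$, it acts on the graded piece of degree $r$ with weight $r$. Each
$r\in\calR$ is therefore a weight of $W_1$. Then $dr$ is also a weight, so
$dr\equiv r'\pmod m$ for some $0\leq r'<P$. This proves (b).

In (c), part (a) forces $P=p$, and $W_1/S$ has a basis with degrees
$1,\ldots,p-1$. If $2\leq\deg\Psi_x<p$, then $\Psi_x(z+u)-\Psi_x(z)$ is not
constant in $z$, so $x$ is not fixed modulo $S$.
\end{proof}

\begin{lemma}
\label{lem:unip}
Suppose that $p>0$ and $p\nmid d$. Let a finite unipotent group scheme $Q$ act
faithfully on an invariant subspace $W$, with $\dim W/W^Q\leq a$. Then
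$\#Q\leq q^a$ if $q>1$, and $\#Q\leq p^{\lfloor a/(p-1)\rfloor}\leq 2^a$ if
$q=1$.
\end{lemma}

\begin{proof}
For $Q\neq 1$, apply Lemma~\ref{lem:degrees} with $m=1$. If $q>1$, then either
$P\leq q$ and $a_1\geq 1$, or $P>q$ and $a_1\geq 2P/q-1$. In both cases
$P\leq q^{a_1}$. If $q=1$ and $P=p^l$, then $a_1\geq p^l-1\geq l(p-1)$. Now
apply induction to $\ker\lambda$, whose fixed space has codimension at most
$a-a_1$.
\end{proof}

\section{Proof of Theorem C}
\label{sec:proofC}

Theorem~C is the combination of the following two results.

\begin{thm}
\label{thm:upper}
Suppose that $\phi\in\calH(K)$ has potentially good reduction, and let $k$ be
the residue field of $\Cv$. Then there are a finite subgroup scheme
$H\subseteq\Gamma_k$ fixing a point of $\calH(k)$, and a separable extension
$L/K$ with $[L:K]\leq\#H$ over which $\phi$ attains good reduction.
\end{thm}

\begin{proof}
We may assume that the absolute value is nontrivial. Let $\Khat$ be the
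closure of $K$ in $\Cv$. Let $X=g_0\Gamma(\ints)$ be as in
Lemma~\ref{lem:coset}, with $g_0$ defined over a finite normal extension $K'$
of $\Khat$. Conjugation over $\Khat$ preserves absolute values, so it
preserves the set of algebraic points of $X$.

Let $R\subseteq k[\Gamma]$ consist of the reductions of the functions
$f(g_0b)$, where $f\in\Khat[\Gamma]$ and $f(g_0b)\in\ints[\Gamma]$. The group
law is defined over $\ZZ$, so $R$ satisfies condition (a) of
Lemma~\ref{lem:subring}. For (b), let $f$ be the norm of $x(g_0^{-1}b)$ from
$K'$ to $\Khat$. Then $f(g_0b)$ is a product of functions $x(\gamma b)$ with
$\gamma\in\Gamma(\ints)$. Now $t_i(\gamma b)$ is a unit times $t_i$, and
$u_{ij}(\gamma b)$ is $u_{ij}$ plus terms of smaller weight. So a homogeneous
component of the reduction has the required leading term.

Let $H$, $f_i$, $f_{ij}$ be given by Lemma~\ref{lem:subring}, and let
$\psi\in\calH(k)$ be the reduction of $\phi^{g_0}$. For every regular function
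$\theta$ on $\calH$, the function $\theta(\phi^b)$ lies in $K[\Gamma]$. Hence
$\theta(\psi^b)$ lies in $R$, and it is invariant under left translation by
$H$. Since $\calH$ is affine, $H$ fixes $\psi$.

Choose $\tilde f_i,\tilde f_{ij}\in\Khat[\Gamma]$ giving rise to $f_i,f_{ij}$,
and define $Z\subseteq\Gamma_{\Khat}$ by the equations $\tilde f_i=1$ and
$\tilde f_{ij}=0$. After translation by $g_0$, these equations define a
subscheme of $\Gamma_\ints$. Its special fiber is a fiber of
$\Gamma\to H\backslash\Gamma$, hence a complete intersection of length $\#H$.
As $\ints$ is henselian, the components meeting the special fiber form a
finite $\ints$-scheme, and this scheme is flat because the equations reduce to
a regular sequence \cite[18.5.11, 11.3.8]{EGA}.

So $Z(\Cv)\cap X$ consists of isolated points of $Z_{\Cv}$, of total
multiplicity $\#H$. This set is preserved by conjugation over $\Khat$. Any
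point $g$ in it therefore satisfies $[\Khat(g):\Khat]\leq\#H$.

Finally, build $\Khat(g)$ by adjoining the entries of $g$ one at a time. Write
the coefficients of each minimal polynomial as polynomials over $\Khat$ in the
earlier entries, and approximate these by polynomials over $K$, keeping the
resulting discriminants nonzero. By continuity of roots, we obtain
$g'\in\Gamma(\Kbar)$ arbitrarily close to $g$, with $K(g')/K$ separable of
degree at most $\#H$. Since $X$ is open, we may take $g'\in X$ and $L=K(g')$.
\end{proof}

\begin{thm}
\label{thm:lower}
Let $k$ be algebraically closed of characteristic $p$, and let
$H\subseteq\Gamma_k$ be a finite subgroup scheme fixing $\psi\in\calH(k)$. Then
there are a field $K$ of residue characteristic $p$, and of characteristic $0$
or $p$ as desired, and a map $\phi\in\calH(K)$ with potentially good
reduction, such that $[\,|L^\times|:|K^\times|\,]\geq\#H$ whenever $\phi$
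attains good reduction over $L$.
\end{thm}

\begin{proof}
The ring $R=k[H\backslash\Gamma]$ satisfies the conditions of
Lemma~\ref{lem:subring}. For (b), use $\prod_{h\in H(k)}x(hb)$, raised to a
large power of $p$ if $p>0$. Thus $R=k[f_i^{\pm1},f_{ij}]$, with $\nu=\#H$.

The map $b\mapsto\psi^b$ factors through $H\backslash\Gamma$. So for the generic
matrix $b$, the map $\psi^b$ has a lift $\Phi$ whose coefficients are
polynomials in the $f_i$ and $f_{ij}$. If $F$ is a lift of $\psi$, then
$b\Phi b^{-1}=cF$ with $0\neq c\in k[\Gamma]$.

Let $A$ be either $k$ with the trivial absolute value or, if $p>0$, the ring
of Witt vectors of $k$. Let $K_0$ be its fraction field. Define an absolute
value on $K_0(\Gamma)$ by
$$\Big|\sum a_{\chi\alpha}t^\chi u^\alpha\Big|
=\max|a_{\chi\alpha}|\exp\big(\eta(\kappa\cdot\chi+w\cdot\alpha)\big).$$
Here $\kappa\in\RR^N$ and $\eta>0$ are chosen so that the $|t_i|$ and
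$|u_{ij}|$ are multiplicatively independent modulo $|K_0^\times|$. Lift
$f_i,f_{ij},c,F$ to $\tilde f_i,\tilde f_{ij},\tilde c,\tilde F$ over $A$,
without introducing new monomials. If $\kappa$ is small enough, then each
$\tilde f_{ij}$ has the absolute value of its leading monomial, and
\begin{equation}
\label{eq:rows}
|b_{il}|>|b_{jl}|\qquad\text{for }i<j\leq l.
\end{equation}

Let $K=K_0(\tilde f_i,\tilde f_{ij})$. The absolute values of these generators
are independent modulo $|K_0^\times|$, so together with $|K_0^\times|$ they
generate $|K^\times|$. Hence $K_0(\Gamma)/K$ is finite, with ramification index
$\nu=\#H$.

Lift the coefficients of $\Phi$ to $A[\tilde f_i,\tilde f_{ij}]$, obtaining
$\tilde\Phi$. Then $b\tilde\Phi b^{-1}=\tilde c\tilde F+p\Theta$, where $\Theta$
has coefficients in $A[\Gamma]$. For small $\eta$, all coefficients of
$p\Theta$ have absolute value less than $|\tilde c|$. Thus $\tilde\Phi$ defines
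a map $\phi\in\calH(K)$, and its coset in Lemma~\ref{lem:coset} is
$X=b^{-1}\Gamma(\ints)$.

If $g\in X\cap\Gamma(L)$, then $g^{-1}\in\Gamma(\ints)b$. By \eqref{eq:rows},
the entries of $g^{-1}$ have the same absolute values as those of $b$. So
$|L^\times|$ contains $|K_0(\Gamma)^\times|$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proofA}

Let $V$ and $F$ be as in Section~\ref{sec:lemmas}, and let
$H=U\rtimes D\subseteq\GL(V)$ be a finite triangular group scheme commuting
with $F$. We show that $\#H\leq(d-1)B$ in three theorems, according as $p$
divides $d$, $d-1$, or neither.

\begin{thm}
\label{thm:zero}
If $p\mid d$, then $\#H\leq(d-1)B$.
\end{thm}

\begin{proof}
Write $H=H'\rtimes D'$, where $H'$ has $p$-power order and $D'$ is the
prime-to-$p$ part of $D$. We construct a chain of $D'$-stable invariant
subspaces, starting from $0$. Let $S\neq V$ be one of them, of dimension $j$.

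The $p$-part of $d^n-d^j$ is $q^j$. By Lemma~\ref{lem:orbits}, some $v\notin S$
has a stabilizer of index at most $q^j$ in $H'_S$. The same holds for each
translate of $v$ by $D'$. Let $S'$ be the span of $S$ and these translates. It
is spanned by $S$ and $\dim S'/S$ of them. The fixed space $W$ of $H'_{S'}$ is
$D'$-stable and invariant, it contains $S'$, and $H'_W=H'_{S'}$. So, with
$a=\dim W/S$,
$$[H'_S:H'_W]\leq q^{ja},\qquad [D'_S:D'_W]\leq d^a-1.$$
The second inequality follows from Lemma~\ref{lem:torus}, as the index is
prime to $p$. Taking $W$ as the next term and continuing, we obtain
$n=a_1+\cdots+a_r$ with
$$\#H\leq q^{n(n-1)/2}\prod_{i=1}^r\frac{d^{a_i}-1}{q^{a_i(a_i-1)/2}}.$$
If $d\geq 3$, then $1+d+\cdots+d^{a-1}\leq(d+1)^{a-1}\leq(q(d-1))^{a-1}$, so the
$i$-th factor is at most $(d-1)^{a_i}$. If $d=2$, that factor is $3/2$ when
$a_i=2$, and at most $1$ otherwise.
\end{proof}

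From now on, assume that $p\nmid d$. A \emph{step} is a pair $S\subsetneq W$ of
$H$-stable invariant subspaces with no such subspace strictly between them.
Its \emph{size} is $a=\dim W/S$, and its \emph{group} is $G=H_S/H_W$. The order
of $H$ is the product of the orders $\#G$ along any chain of steps from $0$ to
$V$.

Given a step, choose an $H$-stable subspace $S'\subseteq W$ containing $S$ as
a hyperplane. The fixed space of $H_{S'}$ in $W$ is $H$-stable and invariant,
so it equals $W$. Thus $G$ acts faithfully on $S'$, and
$$G=Q\rtimes\mu_m,$$
where $Q=U_S/U_W$ embeds in $\Hom(S'/S,S)$, and $\mu_m$ acts on $S'/S$ with
weight $1$. Call the step \emph{wild} if $Q\neq 1$. A step with $S=0$ is not
wild. By Lemma~\ref{lem:torus},
\begin{equation}
\label{eq:tame}
\#G\leq d^a\ \text{ if the step is not wild, and }\ \#G<d^a\ \text{ if }S=0.
\end{equation}

In a wild step, $W^Q$ is $H$-stable and invariant, so $W^Q=S$.
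Lemmas~\ref{lem:plane} and~\ref{lem:degrees} then apply, and we use their
notation. Put
$$I:=\sum_{\eps\in E}\eps T\subseteq S,\qquad J:=I\cap V^U.$$
Both spaces are $H$-stable and nonzero. If $V^U\subseteq S$, then by
\eqref{eq:commute}, $J$ is stable under $F'_v$ for all $v\in V^U$. Sums and
intersections of such spaces $J$ are therefore invariant.

A few wild steps have larger groups than our bound allows for their size. We
will offset each of them against its space $J$, on which $H$ acts through a
small group. The main task is to show that these spaces are not used too
often.

\begin{thm}
\label{thm:one}
If $p\mid d-1$, then $\#H\leq(d-1)B$.
\end{thm}

\begin{proof}
Put $M(a)=(q(d-1))^{\lfloor a/2\rfloor}d^{\lceil a/2\rceil}$, so that
$M(n)=(d-1)B$. Since $2\leq q\leq d-1$, we have $M(a)M(a')\leq M(a+a')$ and
$d^a\leq M(a)$. We also have $dq^a\leq M(a)$ for $a\geq 2$.

\textbf{Claim 1}: \emph{every wild step has $\#G\leq dq^a$.}
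If $P\leq q$, then Lemma~\ref{lem:degrees}(b) with $r=1$ gives $m\leq d$. If
$P=qP'$ with $P'\geq 2$, take $r=q(P'-1)$ instead, to get
$$mP\leq dq^2P'(P'-1)\leq dq^{2P'-1}.$$
In both cases $mP\leq dq^{a_1}$, by Lemma~\ref{lem:degrees}(a). Finally,
$\#\ker\lambda\leq q^{a-a_1}$ by Lemma~\ref{lem:unip}, and the claim follows.

Fix a chain of steps from $V^U$ to $V$. Call a step in it \emph{special} if
$a=1$ and $\#G>d$. All other steps have $\#G\leq M(a)$. A special step is wild,
with $I=J=ks$, and $\lambda$ identifies $Q$ with a subgroup of $\GG_a$. As
$\#Q\leq q$, we have $m>1$.

In a special step, $G$ acts freely on $W\smallsetminus S$. So $\#G$ divides
$d^{\dim S}(d-1)$, by Lemma~\ref{lem:orbits} applied to $W$. The weight $d$ of
$F(e)$ is $0$ or $1$ modulo $m$. If $m\mid d-1$, then $\#G$ is prime to $d$ and
divides $d-1$, which is impossible. Hence $m\mid d$.

\textbf{Claim 2}: \emph{distinct lines $J$ of special steps are linearly
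independent.} They are common eigenlines of the operators $F'_v$ on $V^U$, for
$v\in V^U$. On a common eigenspace, with eigenvalue $g(v)$, we have
$F(v)=g(v)v/d$. By Lemma~\ref{lem:pencil}, that eigenspace is a line. Distinct
common eigenspaces are independent, which proves the claim.

\textbf{Claim 3}: \emph{if the special steps $S_i\subset W_i$, for
$1\leq i\leq r$, have the same line $J=ks$, then $\prod\#Q_i\leq q$.}
Number the steps in increasing order, and let $e_i\in W_i$ be the vector of
Lemma~\ref{lem:plane}. Choose $1\neq\zeta\in\mu_{m_i}(k)$. For $u\in U$, put
$c(u)=ue_i-e_i\in S_i$. On $W_i$, the commutator of $\zeta$ and $u$ belongs to
$Q_i$. Applying it to $ue_i$ shows that $(\zeta^{-1}-1)c(u)\in Q_is$.
Multiplication by $\zeta^{-1}-1$ is an injective endomorphism of the finite
group scheme $Q_i$, hence an automorphism. Thus
$$ue_i=e_i+\lambda_i(u)s$$
for a homomorphism $\lambda_i:U\to Q_i$. The subgroup $U_{S_i}$ maps onto $Q_i$
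and is killed by $\lambda_1,\ldots,\lambda_{i-1}$. So $U\to\prod Q_i$ is
surjective.

Suppose that $\Lie Q_i$ and $\Lie Q_j$ are both nonzero, with $i<j$. Let $y$ be
the linear form on $W_j$ with kernel $S_j$ and $y(e_j)=1$, and write
$y\circ F=gy$. An element $Y$ of the Lie algebra of a group commuting with $F$
satisfies $F'_v(Yv)=YF(v)$. Applied to the element $v\mapsto y(v)s$ of
$\Lie Q_j$, this gives $F'_v(s)=g(v)s$ for all $v\in W_j$.

The group $Q_i\times Q_j$ acts on the fixed space $W'$ of
$\ker(\lambda_i,\lambda_j)$ in $W_j$. Choose $Y\in\Lie(Q_i\times 1)$ with
$Ye_i=s$, so that $Ye_j=0$. On $W''=\{v\in W':Yv\in ks\}$, write $Yv=y'(v)s$.
For $v\in W''$ we have
$$YF(v)=F'_v(Yv)=g(v)y'(v)s.$$
So $W''$ is invariant and $y'\circ F=gy'$ on it. Evaluating at $e_i$ and $e_j$
shows that $y$ and $y'$ are independent, contradicting
Lemma~\ref{lem:pencil}.

Thus at most one $Q_i$ has nonzero Lie algebra. For general $c_i\in k$, the
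homomorphism $(x_i)\mapsto\sum c_ix_i$ from $\prod Q_i$ to $\GG_a$ is then
injective on $k$-points and on Lie algebras, so it is an embedding. Define $y$
and $g$ as above for $j=r$. The form $g$ is $U$-invariant. Also $F'_s$ acts on
$W_r/S_r$ by $g(s)$, so $g(s)=d\neq 0$ by \eqref{eq:commute}. Hence
$g(\sum c_ie_i+zs)$ is a polynomial of degree exactly $d-1$ in $z$, invariant
under a group of translations of order $\prod\#Q_i$. This order divides $d-1$,
which proves Claim~3.

Let $J_*$ be the sum of the $l$ distinct lines of the special steps. On each
line, $H$ acts through $\mu_{d-1}$. So $[H:H_{J_*}]\leq(d-1)^l$, while
$\dim J_*=l$ by Claim~2. If there are $l'\geq l$ special steps, Claim~3 bounds
the product of their orders by $d^{l'}q^l$. Together, $J_*$ and the special
steps account for $l+l'$ dimensions and contribute at most
$$(d-1)^ld^{l'}q^l=M(2)^lM(1)^{l'-l}\leq M(l+l').$$
Complete the chain by steps from $J_*$ to $V^U$, none of which is wild. Every
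remaining step has $\#G\leq M(a)$, and so $\#H\leq M(n)$.
\end{proof}

\begin{thm}
\label{thm:other}
If $q=1$, then $\#H\leq(d-1)B$.
\end{thm}

\begin{proof}
If $p=0$, there are no wild steps, and \eqref{eq:tame} suffices. So assume
$p\geq 3$. In a wild step, Lemma~\ref{lem:degrees} with $r=\lceil P/d\rceil$
gives $m\leq P+d-1$ and $a_1\geq P-1$. By Lemma~\ref{lem:unip},
$$\#G\leq(P+d-1)P\cdot 2^{a-a_1}.$$
We have $(P+d-1)P\leq d^{P-1}$ unless $d=2$ and $P\in\{3,5\}$; note that $P=3$
forces $d=2$ or $d\geq 5$. Outside these exceptions, $\#G\leq d^a$. With
\eqref{eq:tame}, this gives $\#H<d^n$ unless $d=2$ and $p\in\{3,5\}$.

Assume now that $d=2$ and $p\in\{3,5\}$. A wild step with $P>p$ has $a\geq 8$
and $\#G\leq 2^a$. A wild step with $P=p$ has $a\geq p-1$ and
\begin{equation}
\label{eq:small}
\#G\leq(p+1)\#Q\leq(p+1)p^{\lfloor a/(p-1)\rfloor}.
\end{equation}
Fix a chain of steps from $V^U$ to $V$. This time, call a wild step in it
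\emph{special} if $a=p-1$, or if $p=3$, $a=4$, and $\#Q=9$.

In the first case, $T$ and $I=J$ are lines, by Lemma~\ref{lem:degrees}(c). In
the second, $P=3$, and Lemma~\ref{lem:degrees} applied to $Q$ and to
$\ker\lambda$ shows that $W_1/S$ and $W/W_1$ are planes, each with a single
fixed line. So $\dim T\leq 2$. For $v\in S$, the map $F'_v$ preserves the line
$ke=T\cap(W_1/S)$ and is scalar on $T/ke$. By \eqref{eq:commute}, it is scalar
on $I/ks$. Lemma~\ref{lem:pencil} on the invariant space $I$ then gives
$\dim I/ks\leq 1$. Thus $\dim J\leq 2$. In both cases, $\dim T<p$.

We claim that the sum $J_*$ of the spaces $J$ of the special steps is direct.
If not, some $J$ meets the sum of the earlier ones in a nonzero invariant
subspace, which contains a vector $x=F(x)\neq 0$. Let $S$, $T$, $I$ belong to
the same step as $J$. Since $x\in I$ and $F'_x(x)=2x$, equation
\eqref{eq:commute} shows that $F'_x$ is not nilpotent on $T$. As $\dim T<p$,
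some power $(F'_x)^c$ with $c\geq 1$ has nonzero trace on $T$. Because $d=2$,
$$v\longmapsto\operatorname{tr}\big(F'_v(F'_x)^{c-1}\mid T\big)$$
is a linear form on $S$. It is $U$-invariant and nonzero at $x$. But a
$U$-invariant linear form on $S$ vanishes on the space $I$ of every earlier
wild step, and hence at $x$. This proves the claim.

By Lemma~\ref{lem:torus}, $H$ acts on each $J$ through a group of order at most
$2^{\dim J}-1$. Complete the chain by steps from $J_*$ to $V^U$, and count each
special step together with its $J$.

\textbf{Case 1}: $p=5$. A special step and its $J$ account for $5$ dimensions
and contribute at most $30<2^5$. Every other step has $\#G\leq 2^a$, by
\eqref{eq:tame} and \eqref{eq:small}. If there is no special step, the first
step has $\#G<2^a$. Either way, $\#H<2^n$.

\textbf{Case 2}: $p=3$. Let $M(a)$ be the maximum of $12^l\max(1,2^r-1)$ over
$l,r\geq 0$ with $3l+r=a$. Then $M(a)M(a')\leq M(a+a')$ and $M(n)=B$. For
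$a=1,\ldots,8$, the values are $1,3,12,15,36,144,180,432$.

With its $J$, a special step of size $2$ contributes at most $12=M(3)$. One of
size $4$ contributes at most $36=M(5)$ if $\dim J=1$, and at most
$108\leq M(6)$ if $\dim J=2$. Every other wild step has $\#G\leq M(a)$. Indeed,
$\#G\leq 12$ if $a\leq 4$, while $2^a$ and $4\cdot 3^{\lfloor a/2\rfloor}$ are
at most $M(a)$ for $a\geq 5$.

A step above $V^U$ that is not wild has $m=1$. Otherwise $G=\mu_m$ is normal
in $H/H_W$, hence commutes with $U$. Its weight $1$ space then contains a
$U$-fixed vector outside $S$, although $V^U\subseteq S$.

It remains to show that if $r=\dim V^U/J_*>0$, then the steps from $J_*$ to
$V^U$ contribute at most $2^r-1\leq M(r)$. By \eqref{eq:tame}, it suffices to
rule out $m=2^a$ in the first of them, where $S=J_*$. In that case, let
$e\in W$ be a nonzero vector of weight $1$. The space $W^{\mu_2}$ is $H$-stable
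and invariant, so it equals $S$. It contains $F(e)$, which has weight $2$.
Hence $m=2$ and $a=1$. Since $F'_e(J_*)\subseteq J_*$, we get
$$F(x+ze)=F(x)+zF'_e(x)+z^2F(e)\in S\qquad\text{for }x\in S,\ z\in k.$$
Thus $F$ maps $W$ into a proper subspace, and so has a nonzero zero. This
contradiction completes the proof that $\#H\leq M(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $H_0\subseteq\Gamma_k$ be a finite subgroup scheme fixing
$\psi\in\calH(k)$, and let $F$ be a lift of $\psi$. A matrix $g$ representing a
point of $H_0$ satisfies $Fg=c\,gF$ for a unit $c$. Replacing $g$ by $\rho g$
multiplies $c$ by $\rho^{d-1}$. So the matrices with $c=1$ form a triangular
extension $H$ of $H_0$ by $\mu_{d-1}$. Theorems~\ref{thm:zero}, \ref{thm:one},
and~\ref{thm:other} give $\#H_0\leq B$. Thus $\tau\leq B$, and
Theorem~\ref{thm:upper} finishes the proof.
\end{proof}

\section{Proof of Theorem B}
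\label{sec:proofB}

The scalars commuting with $F$ form $\mu_{d-1}$. By Theorem~\ref{thm:lower}, it
therefore suffices to find pairs $(F,H)$ as in Section~\ref{sec:proofA} with
$\#H=(d-1)B$. Under direct sums of pairs, dimensions add and orders multiply.
We write $\alpha_q$ for the subgroup scheme $u^q=0$ of $\GG_a$. Each map below
is readily checked to vanish only at $0$.

\begin{proof}[Proof of Theorem~B]
\textbf{Case 1}: $q=1$ and $(p,d)\neq(3,2)$. The map
$$C_r(x_1,\ldots,x_r)=(x_r^d,x_1^d,\ldots,x_{r-1}^d)$$
commutes with $\mu_{d^r-1}$, acting diagonally with weights
$1,d,\ldots,d^{r-1}$. Take $r=n$.

\textbf{Case 2}: $p\mid d-1$. The map $(x^d+y^d,\ yx^{d-1})$ commutes with the
scalars $\mu_{d-1}$, with $y\mapsto\zeta y$ for $\zeta\in\mu_d$, and with
$x\mapsto x+uy$ for $u\in\alpha_q$. These generate a triangular group of order
$qd(d-1)$. Similarly,
$$(x^d+y^d,\ yx^{d-1}+z^d,\ zx^{d-1})$$
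commutes with the scalars $\mu_{d-1}$, with $(y,z)\mapsto(\zeta^dy,\zeta z)$ for
$\zeta\in\mu_{d^2}$, and with $x\mapsto x+uz$ for $u\in\alpha_q$. This gives
order $qd^2(d-1)$. Take a sum of copies of the first pair, together with one
copy of the second if $n$ is odd.

\textbf{Case 3}: $(p,d)=(3,2)$. Let $V=k[\xi]/(\xi^3)$. For
$v=x+y\xi+z\xi^2$, put $F(v)=v^2+z^2$, so that
\begin{equation}
\label{eq:twelve}
F(x,y,z)=(x^2+z^2,\ 2xy,\ y^2+2xz).
\end{equation}
The substitutions $\xi\mapsto\zeta\xi+u$, with $\zeta\in\mu_4$ and
$u\in\alpha_3$, are algebra automorphisms that preserve $z^2$. They form a
triangular group of order $12$ commuting with $F$. Take a sum of copies of
this pair, together with $C_4$ if $n\equiv 1$, or $C_2$ if
$n\equiv 2\pmod 3$.

\textbf{Case 4}: $d$ is a power of $p$, so that $q=d$. The map
$(x_1^d,\ldots,x_n^d)$ commutes with $\GL(n,\FF_d)$. If $d\geq 3$, take its upper
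triangular subgroup, of order $d^{n(n-1)/2}(d-1)^n$. If $d=2$, take the block
upper triangular matrices with $\lfloor n/2\rfloor$ diagonal blocks in
$\FF_4^\times\subseteq\GL(2,\FF_2)$, and one more block of size $1$ if $n$ is
odd. This group is triangular in a suitable basis over $k$, and its order is
$2^{n(n-1)/2-\lfloor n/2\rfloor}3^{\lfloor n/2\rfloor}$.

\textbf{Case 5}: $N=1$, $p\mid d$, and $d\geq 3$. For any $N$, the map
\begin{equation}
\label{eq:affine}
F(x,y)=\big(C_N(x)+y^{d-1}x,\ y^d\big),\qquad x\in k^N,\ y\in k,
\end{equation}
commutes with $\mu_{d^N-1}$ acting on $x$, with $\mu_{d-1}$ acting on $y$, and
with $x\mapsto x+yu$ for $u\in\alpha_q^N$. This gives order $q^N(d^N-1)(d-1)$,
which is $(d-1)B$ when $N=1$. For $N=1$, this map is $z^d+z$, the reduction of
one of the examples in \cite{Ben}.
\end{proof}

\begin{remark}
The value $B(3,2,2)=12$ already occurs over $\QQ_3$, for
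$$\phi=[\,x^2+6yz+27z^2:2xy+3z^2:y^2+2xz\,].$$
This is the map $v\mapsto v^2+27z^2$, where $v=x+y\omega+z\omega^2$ lies in the
algebra defined by $\omega^3=3$. Choose $\theta,\beta\in\Kbar$ with $\theta^3=3$
and $\beta^4=27$, and put $\xi=(\omega-\theta)/\beta$. Then
$\xi^3=-3\theta\beta^{-1}\xi^2-3\theta^2\beta^{-2}\xi$, and both coefficients have
absolute value less than $1$. So in the basis $1,\xi,\xi^2$, the map $\phi$
reduces to \eqref{eq:twelve}. Every $g$ in the coset $X$ then has
$|g_{11}/g_{22}|=|3|^{3/4}$ and $|g_{12}/g_{22}|=|3|^{1/3}$. Thus good reduction
requires a ramification index divisible by $12$.
\end{remark}

\section{Theorem A in the Remaining Case}
\label{sec:remain}

Suppose that $N\geq 2$, that $p\mid d$, and that $d$ is not a power of $p$.
Theorem~C still identifies the optimal bound as $\tau$. By \eqref{eq:affine}
and Theorem~\ref{thm:zero},
$$q^N(d^N-1)\leq\tau(p,d,N)\leq q^{N(N+1)/2}(d-1)^N.$$
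We have not been able to close this gap. When $d=q$, our example for the upper
bound is the Frobenius map, and we know of no substitute for it in other
degrees.

\begin{question}
Is $\tau(p,d,N)=q^N(d^N-1)$ whenever $p\mid d$ and $d$ is not a power of $p$?
\end{question}

Finally, Theorems~B and~C concern the best bound depending only on $p$, $d$,
and $N$. The fields constructed in Theorem~\ref{thm:lower} are not discretely
valued. For $N=1$, the bound is attained over every discretely valued field by
\cite[Theorem~B]{Ben}; we make no such claim for $N\geq 2$.

\end{document}
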